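\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{HH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Lin}{\mathrm{LinCat}}
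\newcommand{\Lax}{\mathrm{Arr}^{\mathrm{lax}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Mfld}{\mathrm{Mfld}}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The cyclic Deligne conjecture and Nakayama automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brav and Rozenblyum proved that a Calabi-Yau structure, smooth or proper, absolute or relative, promotes the $E_2$-algebra of Hochschild cochains to a framed $E_2$-algebra. Their proof rests on a description of framed $E_2$-algebras obtained from factorization algebras on stratified spaces. We give a shorter proof of their theorem, in the same generality. The stratified theory is replaced by two algebraic facts: the modules over an $E_2$-algebra form a Frobenius algebra, and a Frobenius algebra has exactly one Nakayama automorphism.
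\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hochschild cohomology has a cup product and a Lie bracket \cite{Ger}, and Deligne asked whether both come from an action of the little $2$-disks operad $E_2$ on cochains. The early solutions were combinatorial (see for instance \cite{MS}), but there is now a very short one. The cochains $\HH^*(\bC)$ of a linear category $\bC$ are the endomorphisms of the unit in the monoidal category of endofunctors. They therefore have two commuting multiplications, which Dunn's theorem \cite{Dunn,HA} converts into an $E_2$-structure.

A Calabi-Yau structure identifies $\HH^*(\bC)$ with a shift of the chains $\HH_*(\bC)$, or of their dual, and so transfers a circle action to the cochains. The cyclic Deligne conjecture predicts that this action and the $E_2$-structure belong to a single action of the framed little $2$-disks operad. Brav and Rozenblyum \cite{BR} established it over an arbitrary base, in the following form.

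\begin{thm}[Cyclic Deligne conjecture]\label{t:intro}
A smooth or proper Calabi-Yau structure on a dualizable linear category $\bC$ refines the $E_2$-algebra $\HH^*(\bC)$ to a framed $E_2$-algebra. A smooth or proper relative Calabi-Yau structure on a dualizable functor $f:\bC\to\bD$ does the same for the relative cochains $\HH^*(f)$.
\end{thm}

This paper gives a simpler proof. We prove the full statement of \cite[Theorems 4.1.7 and 4.3.4]{BR}, which allows any noncommutative orientation or co-orientation and includes compatibility with the boundary; see Theorem \ref{t:main}. As in \cite{BR}, it is deduced from a recognition principle.

\begin{thm}\label{t:intro2}
Framed $E_2$-algebras are equivalent to triples $(R,M,m)$, where $R$ is an $E_2$-algebra, $M$ is a circle-equivariant module over $\int_{S^1}R$, and $m$ is an invariant vector that freely generates $M$ over $R$.
\end{thm}

Most of the difficulty lies here. The proof in \cite[Section 3]{BR} views the plane as the cone on a circle and classifies factorization algebras on cones by comparing two monads. It then combines this classification with the refinement and pushforward theorems for stratified spaces of \cite{AFT}, a base change formula, and a Fubini formula. We use none of these results.

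Our argument starts from a classical observation \cite{Nak}. If $\lambda$ is a Frobenius form on a finite-dimensional algebra $B$, then exactly one automorphism $\phi$ satisfies
\[
\lambda(bx)=\lambda(x\,\phi(b)).
\]
In other words, there is exactly one way to spread $B$ out to a local system of algebras on the circle so that $\lambda$ extends to its factorization homology. The usual proof of this fact, written in terms of bimodules, works for $\infty$-categories and gives a contractible space of choices.

We apply it to the monoidal category of modules over an $E_2$-algebra $R$, with the forgetful functor as Frobenius form. The conclusion is that there is a contractible space of ways to spread $R$ out to a local system $A$ on the circle and to extend the free $R$-module of rank one to a module over $\int_{S^1}A$. So the category of such local systems with modules is equivalent to the category of $E_2$-algebras. Polar coordinates provide an inverse equivalence that commutes with rotation, and Theorem \ref{t:intro2} follows on taking fixed points.

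Section \ref{s:calc} lists the general results that we quote and constructs the action of cochains on chains. Section \ref{s:framed}, which contains the new argument, proves Theorem \ref{t:intro2}. Section \ref{s:main} deduces the main theorem.

\sssec{Related work}
For Frobenius algebras and cyclic $A_\infty$-categories the conjecture was proved with explicit chain models in \cite{Kau,TZ,Cos,KS,Ward}. Smooth categories in characteristic zero are treated in \cite{KTV}. Barkan, Steinebrunner and Zhang \cite{BSZ} construct operations of all genera for Calabi-Yau algebras in a symmetric monoidal $\infty$-category. These results do not cover the relative theorem over a general base, for which the only earlier proof we know is \cite{BR}. The classification on cones used there has an independent counterpart in \cite{KSW}; it is of separate interest, and we do not reprove it.

We owe to \cite{BR} the statement of Theorem \ref{t:intro2}, the idea of obtaining it as the fixed points of an equivalence given by polar coordinates, and the deduction of Theorem \ref{t:intro} from it. That paper in turn credits Horel's work \cite{Hor} and a suggestion of Calaque; see also \cite{Iwa}.

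The algebraic ingredients are also known. Frobenius algebras in $\infty$-categories are studied in \cite[\S4.6.5]{HA}, and the link between Serre automorphisms, invariant traces and circle actions is a theme of \cite[\S4.2]{LurTFT}. Lemma \ref{l:frob} is a form of the self-duality of rigid monoidal categories \cite[Chapter 1, \S9]{GR}. Pivotal structures produce framed $E_2$-algebras from finite tensor categories in \cite{SW}. The invariant trace in Section \ref{s:calc} comes from \cite{TV,HSS,AFtr}, and the category of lax squares in Section \ref{s:main} also appears in Shen's account of relative Hochschild cohomology \cite[\S2]{Shen}. Our contribution is the observation that uniqueness of the Nakayama automorphism proves Theorem \ref{t:intro2}.

\ssec{Notation and Conventions}

\sssec{}
All categories are $\infty$-categories. We fix a presentably symmetric monoidal category $\bA$. Whenever shifts or fiber sequences occur, $\bA$ is understood to be stable; this concerns only Section \ref{s:main}.

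Let $\Lin$ be the closed symmetric monoidal category of presentable $\bA$-module categories and colimit-preserving $\bA$-module functors. We call its objects and morphisms \emph{linear}. Its internal Hom is $\Fun_\bA$, and we put $\End(\bC)=\Fun_\bA(\bC,\bC)$ and $\bC^\vee=\Fun_\bA(\bC,\bA)$. A linear category has mapping objects $\uHom(x,y)\in\bA$, and for $M\in\bA$ we put $M^\vee=\uHom(M,1_\bA)$.

A \emph{dualizable functor} is a linear functor $f:\bC\to\bD$ between dualizable objects of $\Lin$ that has a linear right adjoint $f^r$. We write $\eta$ and $\varepsilon$ for the unit and counit.

\sssec{}
A \emph{$2$-algebra} is an object of $\Alg^{(2)}(\bA)=\Alg(\Alg(\bA))$. Its modules are formed using the inner multiplication. The circle group $\TT$ acts by rotation on the unit circle $S^1$ and on the open unit disk $\DD\subset\mathbb{C}$. Fixed points are always homotopy fixed points. The base point of $S^1$ is $p=-i$.

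\section{Noncommutative calculus from traces}\label{s:calc}

\ssec{Recollections on modules and disks}

\sssec{Module categories}
For $U\in\Alg(\bA)$, let $\Mod_U$ and $\LMod_U$ be the categories of right and left modules. We use two facts from \cite[\S\S4.8.4--4.8.5]{HA}.
\begin{itemize}
\item[(M1)] The functor $\Alg(\bA)\to\Lin_{\bA/}$, $U\mapsto(\Mod_U,U)$, is symmetric monoidal and fully faithful, with right adjoint $(\bC,x)\mapsto\uEnd(x)$. In particular, $U\mapsto\Mod_U$ preserves colimits indexed by weakly contractible categories.
\item[(M2)] The functor $M\mapsto-\otimes_UM$ is an equivalence $\LMod_U\simeq(\Mod_U)^\vee$, natural in $U$. Its inverse is evaluation at $U$.
\end{itemize}
Passing to algebras in (M1) gives a fully faithful functor with a right adjoint,
\begin{equation}\label{e:adj}
\Alg^{(2)}(\bA)\rightleftarrows\Alg(\Lin),\qquad R\mapsto\Mod_R,\qquad \bE\mapsto\uEnd(1_\bE).
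\end{equation}

\sssec{Disk algebras}
Let $\Mfld_n$ be the category of interiors of compact oriented $n$-manifolds and spaces of oriented embeddings, symmetric monoidal under disjoint union. For a space $X$ over $BSO(n)$, the tangent classifier defines the symmetric monoidal category of manifolds with $X$-structure,
\begin{equation}\label{e:structure}
\Mfld^X=\Mfld_n\times_{\Spc_{/BSO(n)}}\Spc_{/X},
\end{equation}
where the two slice categories carry the coproduct \cite[\S2]{AF}. Let $\Disk_n\subset\Mfld_n$ and $\Disk^X\subset\Mfld^X$ consist of the finite disjoint unions of copies of $\RR^n$. For a symmetric monoidal category $\cV$, put $\Alg_X(\cV)=\Fun^\otimes(\Disk^X,\cV)$. An oriented manifold $Y$ is itself a space over $BSO(n)$, and has a tautological $Y$-structure.

We use the following standard facts.
\begin{itemize}
\item[(D1)] The functor $X\mapsto\Alg_X(\cV)$ takes colimits to limits. Its value on a point is the category of $E_n$-algebras, and its value on $BSO(2)$ is that of framed $E_2$-algebras \cite[\S5.4.2, Remarks 2.3.3.4 and 5.4.5.2]{HA}. Since $S^1_{h\TT}\simeq *\simeq BSO(1)$ and $\DD_{h\TT}\simeq BSO(2)$, this gives
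\begin{align*}
\Alg_{S^1}(\cV)&\simeq\Fun(S^1,\Alg(\cV)), & \Alg_{S^1}(\cV)^{h\TT}&\simeq\Alg(\cV),\\
\Alg_{\DD}(\cV)&\simeq\Alg_{E_2}(\cV), & \Alg_{\DD}(\cV)^{h\TT}&\simeq\Alg_{fE_2}(\cV).
\end{align*}
\item[(D2)] Restriction to products of intervals is an equivalence $\Alg_{E_2}(\bA)\simeq\Alg^{(2)}(\bA)$. This is Dunn additivity \cite[Theorem 5.1.2.2]{HA}.
\item[(D3)] Factorization homology is the colimit $\int_NA=\colim_{J\in\Disk^X_{/N}}A(J)$. For $\cV=\bA$ it extends $A$ to a symmetric monoidal functor on $\Mfld^X$, and this extension is left adjoint to restriction \cite[\S3]{AF}.
\item[(D4)] An object $A\in\Alg_{S^1}(\cV)$ with given stalk $A_p=B$ amounts to a monodromy $\phi\in\Aut(B)$. Let $B_\phi$ be the bimodule $B$ with right action twisted by $\phi$. If $\cV$ has sifted colimits and its tensor product preserves them, then
\[
\int_{S^1}A\simeq B\otimes_{B\otimes B^{\op}}B_\phi,
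\]
naturally in $\phi$ \cite[Theorem 5.5.3.11]{HA}. The map $\iota:A_p\to\int_{S^1}A$ given by an arc around $p$ becomes the canonical map from $B_\phi$.
\end{itemize}
The formula in (D4) is excision for the cover of $S^1$ by an arc around $p$ and by $S^1-\{p\}$. The value of $A$ on the latter is identified with $B$ by transport from one end, so the action at the other end is twisted by the monodromy.

The indexing category in (D3) has the initial object $\emptyset$. Hence (M1) gives a natural equivalence
\begin{equation}\label{e:modint}
\Mod_{\int_{S^1}A}\simeq\int_{S^1}\Mod_A,\qquad A\in\Alg_{S^1}(\Alg(\bA)).
\end{equation}
A $2$-algebra $R$ is a $\TT$-fixed object of $\Alg_{S^1}(\Alg(\bA))$, so $\int_{S^1}R$ is an algebra in $\bA$ with $\TT$-action.

\ssec{Hochschild invariants of a functor}

\sssec{Cochains}
The category $\Lin$ acts on its arrow category through $\bP\mapsto\Id_\bP\otimes-$. The endomorphism algebra of an arrow $f:\bC\to\bD$ for this action is
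\[
\bE_f=\End(\bC)\times_{\Fun_\bA(\bC,\bD)}\End(\bD).
\]
Applying the right adjoint in \eqref{e:adj} to $\End(\bC)$ and $\bE_f$ defines the $2$-algebras $\HH^*(\bC)$ and $\HH^*(f)$, which we regard as $E_2$-algebras by (D2). The projections of $\bE_f$ give maps of $2$-algebras from $\HH^*(f)$ to $\HH^*(\bC)$ and $\HH^*(\bD)$.

\sssec{Chains}\label{sss:chains}
We recall the definition of the circle action from \cite{TV} and \cite[\S2]{HSS}. By the one-dimensional cobordism hypothesis \cite{LurTFT}, a dualizable object $c$ of a symmetric monoidal category $\cX$ determines a symmetric monoidal functor $Z_c:\Bord_1\to\cX$ on oriented bordisms. The point $Z_c(S^1)\in\Map(1,1)$ is the trace of the identity of $c$, and $\TT$ acts on it by rotation. For $c=\bC\in\Lin$ this is $\HH_*(\bC)=\tr(\Id_\bC)$, where $\tr:\End(\bC)\simeq\bC\otimes\bC^\vee\to\bA$ is the evaluation.

Functoriality is obtained by taking for $\cX$ the category $\Lax$ of \cite{JFS}. Its objects are linear functors, and a morphism $g\to g'$ is a pair of linear functors $u,v$ with a transformation $g'u\to vg$. It is symmetric monoidal, as are the source and target functors and the inclusion of the ordinary arrow category. By its definition,
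\begin{equation}\label{e:laxmaps}
\Map_{\Lax}(\Id_\bP,\Id_\bA)\simeq\Map([1],\bP^\vee).
\end{equation}
A dualizable functor $f:\bC\to\bD$ is a dualizable object of $\Lax$; see \cite[\S2]{HSS} or \cite[Lemma 1.2.3]{GRV}. The object $f\otimes f^\vee$ is the functor $F\mapsto fFf^r$ from $\End(\bC)$ to $\End(\bD)$, with evaluation and coevaluation given by $\eta$ and $\varepsilon$. The equivariant map $\HH_*(\bC)\to\HH_*(\bD)$ is $Z_f(S^1)$.

More generally, the evaluation assigns to each triple $X=(F\in\End(\bC),\,G\in\End(\bD),\,\alpha:fF\to Gf)$ the map
\begin{equation}\label{e:t}
t_X:\tr(F)\xrightarrow{\eta}\tr(f^rfF)\xrightarrow{\alpha}\tr(f^rGf)\simeq\tr(Gff^r)\xrightarrow{\varepsilon}\tr(G),
\end{equation}
functorially in $X$. The triples with $\alpha$ invertible form $\bE_f$, and $t_\one=Z_f(S^1)$ for the unit $\one=(\Id_\bC,\Id_\bD,\mathrm{id})$.

\ssec{The action of cochains on chains}

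\sssec{}
Because $\tr$ is a linear functor, $\HH^*(\bC)=\uEnd(\Id_\bC)$ acts on $\HH_*(\bC)$. In the same way $\HH^*(f)=\uEnd(\one)$ acts on the arrow $t_\one$. These actions are the \emph{cap products}. They extend over the circle as follows.

\begin{prop}\label{p:calc}
For a dualizable category $\bC$, the $\TT$-object $\HH_*(\bC)$ is an equivariant left module over $\int_{S^1}\HH^*(\bC)$. For a dualizable functor $f:\bC\to\bD$, the map $\HH_*(\bC)\to\HH_*(\bD)$ is a map of equivariant modules after restriction of scalars to $\int_{S^1}\HH^*(f)$. In both cases restriction along $\iota$ gives the cap product.
\end{prop}

\begin{proof}
There is a symmetric monoidal functor $\partial:\Mfld_1\to\Bord_1$ sending the interior of a compact manifold to its boundary, and an embedding to its complement. Indeed, isotopy extension identifies $\Mfld_1$ with $(\Bord_1)_{\emptyset/}$, and $\partial$ is the projection; see \cite[\S2.2]{BSZ} for a detailed construction.

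Let $c\in\cX$ be dualizable. The functor $Z_c\partial$ sends the algebra $\RR$ to the endomorphism algebra $c\otimes c^\vee$, and sends $S^1$ to the unit with trivial $\TT$-action. It sends an arc $\RR\to S^1$ to the evaluation, and $\emptyset\to S^1$ to $Z_c(S^1)$. An action of an algebra $b$ on $c$ is an algebra map $b\to c\otimes c^\vee$, that is, a map $b\to Z_c\partial$ of symmetric monoidal functors on $\Disk_1$. It therefore gives a $\TT$-invariant cocone
\begin{equation}\label{e:cocone}
b(J)\to Z_c(\partial J)\to Z_c(\partial S^1)=1,\qquad J\in(\Disk_1)_{/S^1}.
\end{equation}

Take $c=\bC$, $R=\HH^*(\bC)$ and $b=\Mod_R$, acting through the counit of \eqref{e:adj}. Put $U=\int_{S^1}R$. By \eqref{e:modint} and (M2), the cocone is a $\TT$-fixed object of $(\Mod_U)^\vee\simeq\LMod_U$. Its component at $J=\emptyset$ shows that the underlying $\TT$-object is $\HH_*(\bC)$. Its component at an arc is the composite of $\Mod_R\to\End(\bC)$ with $\tr$, so $R$ acts by the cap product.

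Next take $c=f\in\Lax$, $R=\HH^*(f)$ and $b=\Id_{\Mod_R}$, acting through the counit $\Mod_R\to\bE_f$. By \eqref{e:laxmaps}, the cocone is now a $\TT$-fixed arrow of $\LMod_U$. The same two components identify it with $Z_f(S^1)$, with $R$ acting by the cap product. Applying the source functor to \eqref{e:cocone} gives the cocone for the action of $\Mod_R$ on $\bC$. This action factors through $\Mod_{\HH^*(\bC)}$ by naturality of the counit, so the source of our arrow is the restriction of the module constructed above. The same holds for the target.
\end{proof}

\begin{rem}
In \cite[\S2.3]{BR} the module structure is instead obtained by applying $\HH_*$ to the action of $\Mod_R$. This gives the same cap product. An element $r$ of $R$ enters there as the trace of the endomorphism $r$ of the unit of $\Mod_R$. Since traces are symmetric monoidal and functorial in lax squares \cite[\S2]{HSS}, it acts by the map that $r$ induces on $\tr(\Id)$. Thus the orientations of Section \ref{s:main} are those of \cite{BR}. Theorem \ref{t:rec} applies to either module structure, so no finer comparison is needed.
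\end{rem}

\section{Framed $E_2$-algebras via Frobenius algebras}\label{s:framed}

In this section we prove two lemmas on Frobenius algebras and deduce Theorem \ref{t:intro2}.

\ssec{Twisted traces on a Frobenius algebra}

\sssec{}
Let $\bB$ be an algebra in $\Lin$, with product written as juxtaposition. Its dual $\bB^\vee$ is a bimodule, with $(a\mu b)(x)=\mu(bxa)$. Let $e:\bB^\vee\to\bA$ be evaluation at the unit. A linear functor $\lambda:\bB\to\bA$ determines a left module map and a right module map
\[
\lambda_l,\lambda_r:\bB\to\bB^\vee,\qquad\lambda_l(a)=a\lambda,\qquad\lambda_r(a)=\lambda a,
\]
with $e\lambda_l\simeq\lambda\simeq e\lambda_r$. We call $\lambda$ a \emph{Frobenius form} if both maps are equivalences.

\begin{lem}\label{l:frob}
For every $2$-algebra $R$, the forgetful functor $\lambda:\Mod_R\to\bA$ is a Frobenius form.
\end{lem}

\begin{proof}
Under (M2), the functor $e$ is the forgetful functor of $\LMod_R$, and the object $\lambda$ is the free left module $R$. So $\lambda_l$ is a linear functor $\Mod_R\to\LMod_R$ that commutes with the forgetful functors and sends $R$ to $R$, preserving the generator. By linearity it sends the free right module on any $a\in\bA$ to the free left module on $a$. Both forgetful functors are monadic, so $\lambda_l$ is an equivalence \cite[Corollary 4.7.3.16]{HA}. The same argument applies to $\lambda_r$.
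\end{proof}

\begin{lem}[Uniqueness of the Nakayama automorphism]\label{l:nak}
Let $\lambda$ be a Frobenius form on $\bB$. Consider pairs consisting of a local system $\mathcal{B}\in\Alg_{S^1}(\Lin)$ with stalk $\mathcal{B}_p=\bB$ and an extension of $\lambda$ along $\iota:\bB\to\int_{S^1}\mathcal{B}$. The space of such pairs is contractible.
\end{lem}

\begin{proof}
For any bimodule $N$, the tensor-Hom adjunction gives
\[
\Map(\bB\otimes_{\bB\otimes\bB^{\op}}N,\bA)\simeq\Map_{\bB\otimes\bB^{\op}}(N,\bB^\vee),\qquad
\Map(N,\bA)\simeq\Map_{\bB}(N,\bB^\vee).
\]
Under these equivalences, restriction to $N$ corresponds to forgetting the right action. By (D4), a pair as in the statement is therefore an automorphism $\phi$ of $\bB$ together with a lift of the left module map $\lambda_l$ to a bimodule map $\bB_\phi\to\bB^\vee$.

Allow $\phi$ for the moment to be any algebra endomorphism. The endomorphism algebra of the left module $\bB$ is $\bB$ acting on the right. So $\phi\mapsto\bB_\phi$ identifies the space of algebra endomorphisms with the space of bimodule structures on this left module. Our data then become a bimodule $N$, a left module isomorphism $u:\bB\to N$, a bimodule map $v:N\to\bB^\vee$, and a homotopy $vu\simeq\lambda_l$. As $\lambda_l$ is invertible, so is $v$. The pairs $(N,v)$ with $v$ invertible form a contractible space, and for each of them the choice of $u$ with its homotopy is contractible.

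It remains to see that the resulting $\phi$ is invertible. Right linearity of $\bB_\phi\to\bB^\vee$, evaluated on the unit, gives $\lambda_l\circ\phi\simeq\lambda_r$, and both $\lambda_l$ and $\lambda_r$ are equivalences.
\end{proof}

\ssec{Recognition of framed $E_2$-algebras}

\sssec{}
Let $\LMod_*(\bA)$ be the category of triples $(U,M,m)$, with $U$ an algebra, $M$ a left $U$-module and $m:1_\bA\to M$ a vector. Using the functor $\int_{S^1}$, define
\[
\cN(\bA)\subset\Alg_{S^1}(\Alg(\bA))\times_{\Alg(\bA)}\LMod_*(\bA)
\]
to be the full subcategory of triples $(A,M,m)$ for which
\begin{equation}\label{e:nondeg}
A_p\xrightarrow{\ \iota\ }\int_{S^1}A\xrightarrow{\ -\cdot m\ }M
\end{equation}
is an isomorphism. The condition does not depend on $p$, because $S^1$ is connected. Hence $\TT$ acts on $\cN(\bA)$ by rotating the circle. By (D1), $\cN(\bA)^{h\TT}$ is the category of triples $(R,M,m)$ in Theorem \ref{t:intro2}: a $2$-algebra, an equivariant left module over $\int_{S^1}R$, and an invariant vector for which $R\to M$ is an isomorphism.

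\begin{thm}\label{t:rec}
There is a $\TT$-equivariant equivalence $\Phi:\Alg_\DD(\bA)\to\cN(\bA)$, and hence an equivalence
\[
\Alg_{fE_2}(\bA)\simeq\cN(\bA)^{h\TT}.
\]
The framed $E_2$-algebra corresponding to $(R,M,m)$ has underlying $E_2$-algebra $R$ and underlying $\TT$-object $M$, naturally in the triple.
\end{thm}

We first show that the functor
\[
\rho:\cN(\bA)\to\Alg^{(2)}(\bA),\qquad(A,M,m)\mapsto A_p,
\]
is an equivalence. We then construct $\Phi$ and compute $\rho\Phi$.

\sssec{Proof of Theorem \ref{t:rec}, Step 1: $\rho$ is an equivalence}
Fix a $2$-algebra $R$, and let $\lambda$ be the forgetful functor of $\bB=\Mod_R$. We compute the fiber over $R$ of the map induced by $\rho$ on spaces of objects.

Let $A$ be a local system with stalk $R$, and put $U=\int_{S^1}A$. For a left $U$-module $M$, a vector making \eqref{e:nondeg} invertible is the same as an isomorphism of left $R$-modules $R\simeq\iota^*M$. By (M2) and \eqref{e:modint}, the space of pairs $(M,m)$ is therefore the fiber over $\lambda$ of
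\[
\iota^*:\Map\Big(\int_{S^1}\Mod_A,\ \bA\Big)\to\Map(\bB,\bA),
\]
naturally in $A$. Since \eqref{e:adj} is fully faithful, $A\mapsto\Mod_A$ identifies local systems with stalk $R$ and local systems with stalk $\bB$. So the fiber of $\rho$ is the space of pairs in Lemma \ref{l:nak}. That lemma applies by Lemma \ref{l:frob}, and the fiber is contractible.

Thus $\rho$ is an equivalence on spaces of objects, for every $\bA$. Apply this to $\Fun([1],\bA)$ with its pointwise tensor product. Algebras, modules, colimits and isomorphisms there are all determined pointwise, so the functor $\rho$ for this base is $\Fun([1],\rho)$. Hence $\rho$ is also an equivalence on spaces of arrows, and so is an equivalence of categories.

\sssec{Step 2: Polar coordinates}
The map
\[
q:S^1\times(0,1]\to\DD,\qquad q(u,t)=(1-t)u,
\]
is $\TT$-equivariant and restricts to an oriented embedding of $S^1\times(0,1)$. Increasing affine embeddings make $(0,1)$ an algebra and $(0,1]$ a left module over it, where embeddings of $(0,1]$ are required to fix $1$. Letting them act on the coordinate $t$ gives
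\begin{itemize}
\item[(a)] a symmetric monoidal functor $\Mfld_1\to\Alg(\Mfld_2)$, $J\mapsto J\times(0,1)$;
\item[(b)] a left module structure on $\DD$ over $S^1\times(0,1)$, which commutes strictly with rotations.
\end{itemize}
In (b), an affine embedding of $(0,1]$ acts on $\DD$ by a dilation, so it is smooth at the origin.

We now add tangential structures. When the tensor product is the coproduct, an algebra is just an object, and an algebra with a module is just an arrow. So by \eqref{e:structure}, to lift an algebra from $\Mfld_2$ to $\Mfld^\DD$ is to give a $\DD$-structure on its underlying manifold. To lift an algebra with a module is to give one on the module.

An $S^1$-structure on $J$ gives the $\DD$-structure $J\times(0,1)\to S^1\times(0,1)\to\DD$. For $J=S^1$ this is the restriction along $q$ of the tautological structure on $\DD$. Since $q$ is equivariant, (a) lifts to a $\TT$-equivariant symmetric monoidal functor
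\[
P:\Mfld^{S^1}\to\Alg(\Mfld^\DD),
\]
and (b) lifts to a $\TT$-fixed module $\DD$ over $P(S^1)$.

Given $B\in\Alg_\DD(\bA)$, apply to these the symmetric monoidal functor $\int_{(-)}B$ of (D3). We obtain a symmetric monoidal functor $Q:\Mfld^{S^1}\to\Alg(\bA)$ and a $Q(S^1)$-module $M=B(\DD)$. The embedding $\emptyset\to\DD$ gives a vector $m$ in $M$. Let $A$ be the restriction of $Q$ to $\Disk^{S^1}$, and restrict scalars along the canonical algebra map $\int_{S^1}A\to Q(S^1)$.

For this triple, \eqref{e:nondeg} is $B$ applied to the embedding $q:I\times(0,1)\to\DD$, where $I$ is an arc around $p$. An embedding of one disk in another is an isomorphism in $\Disk^\DD$. So $\Phi(B)=(A,M,m)$ lies in $\cN(\bA)$. The functor $\Phi$ is equivariant because $P$ and the module $\DD$ are, and because $B\mapsto\int_{(-)}B$ is left adjoint to an equivariant functor.

\sssec{Step 3: Conclusion}
The $2$-algebra $\rho\Phi(B)$ is the restriction of $B$ to products of intervals in $I\times(0,1)$. Along the ray through $p$, the coordinate directions of $q$ are the standard ones of the plane. Thus $\rho\Phi$ is the equivalence (D2). By Step 1, $\Phi$ is an equivalence, and by (D1) it induces the stated equivalence on fixed points.

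If a framed algebra $B$ corresponds to $(R,M,m)$, then $R\simeq\rho\Phi(B)$ is its underlying $E_2$-algebra, and $M\simeq B(\DD)$ with the action by rotation. \qed

\section{Orientations and the cyclic Deligne conjecture}\label{s:main}

\ssec{Orientations and co-orientations}

\sssec{}
We use the definitions of \cite[Section 4]{BR}. Let $f:\bC\to\bD$ be a dualizable functor, and let $\HH_*(f)$ be the cofiber of $\HH_*(\bC)\to\HH_*(\bD)$. An \emph{orientation} $\theta$ or a \emph{co-orientation} $\tau$ of dimension $d$ is a $\TT$-invariant vector in the object shown below, such that the cap product with it is an isomorphism from $\HH^*(\bC)$, respectively $\HH^*(f)$, to that object.
\[
\begin{array}{c|cc}
 & \text{orientation} & \text{co-orientation}\\ \hline
\text{on }\bC & \HH_*(\bC)[-d] & \HH_*(\bC)^\vee[-d]\\
\text{on }f & \HH_*(f)[-d] & \HH_*(f)^\vee[1-d]
\end{array}
\]
In the relative case there are fiber sequences
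\begin{gather}
\HH_*(\bD)[-d]\to\HH_*(f)[-d]\to\HH_*(\bC)[1-d],\label{e:seq1}\\
\HH_*(\bC)^\vee[-d]\to\HH_*(f)^\vee[1-d]\to\HH_*(\bD)^\vee[1-d].\label{e:seq2}
\end{gather}
We write $\bar\theta$ and $\bar\tau$ for the images of $\theta$ and $\tau$ in the right-hand terms.

\begin{thm}[Relative cyclic Deligne conjecture]\label{t:main}
Let $f:\bC\to\bD$ be a dualizable functor.
\begin{enumerate}
\item An orientation or co-orientation on $f$ refines the $E_2$-algebra $\HH^*(f)$ to a framed $E_2$-algebra. One on $\bC$ does the same for $\HH^*(\bC)$.
\item If $\theta$ and $\bar\theta$ are both orientations, then $\HH^*(f)\to\HH^*(\bC)$ is a map of framed $E_2$-algebras. Its fiber is a non-unital framed $E_2$-algebra, and the cap products identify the resulting fiber sequence with \eqref{e:seq1}.
\item If $\tau$ and $\bar\tau$ are both co-orientations, the same holds for $\HH^*(f)\to\HH^*(\bD)$ and \eqref{e:seq2}.
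\end{enumerate}
\end{thm}

\begin{proof}
Put $R=\HH^*(f)$. By Proposition \ref{p:calc}, \eqref{e:seq1} is a sequence of equivariant left $\int_{S^1}R$-modules. An orientation $\theta$ makes $(R,\HH_*(f)[-d],\theta)$ an object of $\cN(\bA)^{h\TT}$, and Theorem \ref{t:rec} gives the framed structure on $R$. The absolute case is identical. Under the hypothesis of (2), the second map of \eqref{e:seq1} defines a morphism
\[
(R,\ \HH_*(f)[-d],\ \theta)\to(\HH^*(\bC),\ \HH_*(\bC)[1-d],\ \bar\theta)
\]
in $\cN(\bA)^{h\TT}$, hence a map of framed $E_2$-algebras. This morphism intertwines the two cap products. The zero object is a non-unital algebra, and limits of non-unital algebras are computed in $\bA$, so the statement about the fiber follows.

For co-orientations, \eqref{e:seq2} is a sequence of equivariant right $\int_{S^1}R$-modules. These are left modules over $\int_{S^1}R^{\op}$, where $R^{\op}$ is $R$ with its inner multiplication reversed. The preceding argument thus proves (1) and (3) for the opposite $2$-algebras. Reversal of orientation is a symmetric monoidal automorphism of $\Disk_2$, so it acts on framed $E_2$-algebras. On a product of intervals it can be effected by reversing the second factor, so on underlying $2$-algebras it is $R\mapsto R^{\op}$. Applying it completes the proof.
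\end{proof}

\ssec{Calabi-Yau structures}

To obtain Theorem \ref{t:intro}, we check that Calabi-Yau structures are orientations or co-orientations.

\sssec{}
A dualizable category $\bC$ is \emph{smooth} if $\tr$ has a linear left adjoint, and \emph{proper} if it has a linear right adjoint. Let $\Id^!_\bC$, respectively $\Id^\vee_\bC$, be the value of the adjoint on $1_\bA$. Then
\[
\tr(F)\simeq\uHom(\Id_\bC^!,F),\qquad\text{respectively}\qquad\tr(F)^\vee\simeq\uHom(F,\Id_\bC^\vee).
\]
Call a vector in $\tr(F)[-n]$ or $\tr(F)^\vee[-n]$ \emph{non-degenerate} if the corresponding map $\Id^!_\bC[n]\to F$ or $F\to\Id_\bC^\vee[-n]$ is invertible. Acting on such a vector gives, for every $F'$, an isomorphism
\begin{equation}\label{e:perfect}
\uHom(F,F')\simeq\tr(F')[-n],\qquad\text{respectively}\qquad\uHom(F',F)\simeq\tr(F')^\vee[-n].
\end{equation}
A smooth or proper \emph{Calabi-Yau structure} on $\bC$ is a non-degenerate invariant vector in $\HH_*(\bC)[-d]$ or $\HH_*(\bC)^\vee[-d]$. Taking $F=F'=\Id_\bC$ shows that it is an orientation or a co-orientation.

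\sssec{}\label{sss:relcy}
For a dualizable functor $f$, the factorization of $t_\one$ through $\tr(f^rf)\simeq\tr(ff^r)$ gives maps
\begin{equation}\label{e:oct}
\tr(\cof\eta)\to\HH_*(f)\to\tr(\cof\varepsilon).
\end{equation}
If $\bC$ and $\bD$ are smooth, a \emph{relative Calabi-Yau structure} is an invariant vector $\theta$ in $\HH_*(f)[-d]$ such that $\bar\theta$ and the image $\theta'$ of $\theta$ in $\tr(\cof\varepsilon)[-d]$ are non-degenerate. If they are proper, it is an invariant vector $\tau$ in $\HH_*(f)^\vee[1-d]$ such that $\bar\tau$ and the image $\tau'$ of $\tau$ in $\tr(\cof\eta)^\vee[1-d]$ are non-degenerate.

The maps $\Id_\bD^![d]\to\cof\varepsilon$ and $\cof\eta\to\Id^\vee_\bC[1-d]$ given by $\theta'$ and $\tau'$ are, up to shift, outer vertical arrows of the diagrams that define these structures in \cite{BD,BR}. We require the boundary class itself to be non-degenerate, as do \cite[Lemmas 4.1.12 and 4.3.8]{BR}; see Remark \ref{r:boundary}.

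\begin{lem}\label{l:cy}
A relative Calabi-Yau structure on $f$ is an orientation in the smooth case and a co-orientation in the proper case.
\end{lem}

\begin{proof}
Let $\bL\supset\bE_f$ be the linear category of all triples $X=(F,G,\alpha)$ as in \ref{sss:chains}. We omit $\alpha$ when $F$ or $G$ is zero. Mapping objects in $\bL$ are given by
\[
\uHom(X,X')=\uHom(F,F')\times_{\uHom(fF,\,G'f)}\uHom(G,G'),
\]
where $\uHom(fF,G'f)\simeq\uHom(fFf^r,G')\simeq\uHom(F,f^rG'f)$. In particular,
\begin{align}
\uHom(\one,(F,0))&\simeq\uHom(\Id_\bC,F), & \uHom(\one,(0,G))&\simeq\uHom(\cof\varepsilon,G),\label{e:out}\\
\uHom((0,G),\one)&\simeq\uHom(G,\Id_\bD), & \uHom((F,0),\one)&\simeq\uHom(F,\fib\eta).\label{e:in}
\end{align}
These identifications are composition with the canonical maps
\[
(0,\Id_\bD)\to\one\to(\Id_\bC,0)\qquad\text{and}\qquad(\fib\eta,0)\to\one\to(0,\cof\varepsilon),
\]
of which the first pair is a fiber sequence.

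Consider the linear functor $T:\bL\to\bA$, $T(X)=\cof(t_X)$. It takes the first pair to $\HH_*(\bD)\to\HH_*(f)\to\HH_*(\bC)[1]$. It takes the second pair to \eqref{e:oct}. To see this, note that \eqref{e:t} gives natural maps
\[
\tr\big(\cof(F\to f^rGf)\big)\to T(X)\to\tr\big(\cof(fFf^r\to G)\big),
\]
the first invertible when $G=0$ and the second when $F=0$. The map $(\fib\eta,0)\to\one$ induces an isomorphism on the left-hand term, and $\one\to(0,\cof\varepsilon)$ induces one on the right-hand term.

Acting on $\theta$ defines a transformation of exact functors $\uHom(\one,X)\to T(X)[-d]$, whose value at $X=\one$ is the cap product. Under \eqref{e:out}, its value at $(F,0)$ is the action on $\bar\theta$, and its value at $(0,G)$ is the action on $\theta'$. Both are invertible by \eqref{e:perfect}. By the fiber sequence above, so is the value at $\one$.

In the proper case, acting on $\tau$ defines $\uHom(X,\one)\to T(X)^\vee[1-d]$. Under \eqref{e:in}, its values at $(0,G)$ and $(F,0)$ are the actions on $\bar\tau$ and $\tau'$, and we conclude in the same way.
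\end{proof}

Together with Theorem \ref{t:main}, this proves Theorem \ref{t:intro}. The applications in \cite{BR} to string topology, anticanonical divisors and doubled quivers use only the statements just proved.

\begin{rem}\label{r:boundary}
In \ref{sss:relcy} it would not suffice to ask that $f\bar\theta f^r$, rather than $\bar\theta$, be invertible. The functor $\mathrm{QCoh}(\mathbb{P}^1_{\mathbb{C}})\to0$ with $\theta=0$ satisfies the weaker condition, and its Hochschild cohomology is $\mathbb{C}\oplus\mathfrak{sl}_2[-1]$. A framed refinement would make this a Batalin-Vilkovisky algebra. The BV identity would then put $[x,y]$ in the span of $x$ and $y$ for all $x,y\in\mathfrak{sl}_2$, which is false.
\end{rem}

\end{document}
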